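\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbR}{\mathbb R}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\cV}{\mathcal V}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\eps}{\varepsilon}
\def\d{{\partial}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lc}{lc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Higher DR integrals and the theta ring]{Higher double ramification integrals and the theta ring of curves of compact type}
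\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every genus and for any number $n\ge3$ of marked points, the intersection number of the top Chern class of the Hodge bundle with an arbitrary product of Hain's theta classes and psi classes, and hence with any number of double ramification cycles. The answer is a sum over genus $0$ stable trees, with a vertex term obtained from the $\lambda_g$ formula by an arctangent substitution. We then study the relations among these classes on the moduli space of curves of compact type. Keel's presentation in genus $0$ has an analogue in genus $g$, with $\Theta^{g+1}=0$ in place of the linear relations. We prove that this presentation is complete for $n\le4$, complete in the top degree for every $n$, and, for fixed $n$, complete up to a fraction $O(1/g)$ of the ring. In particular, the ring generated by the theta classes has dimension asymptotic to $g^{2n-3}/((2n-3)(n-2)!)$.
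\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

On the moduli space $\Mct_{g,n}$ of curves of compact type, questions about double ramification (DR) cycles reduce to questions about divisors. By Hain's formula \cite{Hai13}, the DR cycle with ramification profile $a$ equals $\Theta(a)^g/g!$, where $\Theta(a)$ is the pullback of the theta divisor under an Abel--Jacobi map. We call the subring of $H^*(\Mct_{g,n})$ generated by all the classes $\Theta(a)$ the \emph{theta ring}. It contains every product of DR cycles.\\

In \cite{BR21} Buryak and Rossi integrated the product of two DR cycles and $\lambda_g$ over $\oM_{g,3}$, and deduced that the DR hierarchy of $\exp(\mu^2\Theta)$ is the noncommutative KdV hierarchy. Their formula, which is closely related to Bousseau's vertex \cite{Bou19}, has since led to a generalization of Witten's conjecture \cite{BR23} and to descendant invariants of toric surfaces \cite{KSU23}. These results involve at most two profiles at a time, whereas the lattice of profiles has rank $n-1$. Buryak and Rossi also hoped that their computation would shed light on the cohomology ring itself.\\

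This leads to our question: what are the intersection numbers of arbitrarily many theta classes, and what are the relations among them? The full tautological ring of $\Mct_{g,n}$ is known for $g\le1$ \cite{Kee92,Tav11}, but it is not Gorenstein when $g\ge2$ and $2g+n\ge12$ \cite{CLS26}. A model for what can be done in all genera is Pandharipande's description of the $\kappa$ ring \cite{Pan12}. Consequences of the relation $\Theta^{g+1}=0$ were studied in \cite{CGJZ18}, and Abel--Jacobi pullbacks from powers of the universal abelian variety in \cite{CDF26}.\\

In Section~\ref{section:integrals} we compute all the intersection numbers against $\lambda_g$. The idea is to sum the boundary divisors over all distributions of the genus. This gives one divisor class for each partition of the marked points into two parts, exactly as in genus $0$, and the theta classes are linear combinations of these. For the classes $\ell_i$ that separate a single point we prove
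$$
\sum_{g\ge0}\int_{\oM_{g,n}}\frac{\lambda_g}{\prod_i(1-c_i\ell_i)}=\frac{X^{n-2}}{2\sin(X/2)}\prod_{i=1}^n\frac{1}{\sqrt{1+c_i^2/4}},\qquad X=\sum_{i=1}^n2\arctan\frac{c_i}{2}.
$$
The general integral is then a finite sum over trees, and the set of trees does not depend on $g$.\\

In Section~\ref{section:keel} we introduce a ring $K_{g,n}$, given by generators and relations, which for $g=0$ is Keel's presentation of $H^*(\oM_{0,n})$. It maps to $H^*(\Mct_{g,n})$, and its image contains the theta ring. In Section~\ref{section:four} we prove that this map is injective for $n=4$ in every genus, and we give a basis. The main theorem is in Section~\ref{section:main}. For every $n$ the ring $K_{g,n}$ vanishes above degree $2g-3+n$ and is one-dimensional in that degree. For fixed $n$ its dimension has order $g^{2n-3}$, while the kernel of the map to cohomology has dimension $O(g^{2n-4})$. We do not know whether this kernel vanishes for $n\ge5$.\\

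As an application, we show that for $g\ge1$ a product of $r$ general DR cycles is nonzero on $\Mct_{g,n}$ exactly when $n\ge(r-2)g+3$. Our formulas also give all the coefficients of the DR Hamiltonians for any tensor power of the partial cohomological field theory of \cite{BR21}.


\section{Integrals of products of theta classes}\label{section:integrals}

Cohomology is taken with rational coefficients, and degree means complex degree. Let $n\ge2$ and $2g-2+n>0$. A \emph{split} is an unordered partition $e=I|I^c$ of $[n]:=\{1,\ldots,n\}$ into two nonempty parts. It is a \emph{leg} if one of the parts has a single element, and \emph{inner} otherwise. Two splits \emph{cross} if each part of one meets each part of the other. Let $\delta_h^I$ be the class of the divisor of curves with a node cutting off a subcurve of genus $h$ with markings $I$. In the unstable cases we put $\delta_0^{\{i\}}=\delta_g^{[n]\setminus\{i\}}:=-\psi_i$. Define
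$$
\ell_e:=-\sum_{h=0}^g\delta_h^I\in H^2(\Mct_{g,n}),\qquad e=I|I^c.
$$
For $n\ge3$ the class of the $i$-th leg is $\ell_i=\psi_i-\sum_{h\ge1}\delta_h^{\{i\}}$. For $n=2$ there is only one split, with class $\ell=\psi_1+\psi_2-\sum_{0<h<g}\delta_h^{\{1\}}$.\\

Let $\mbQ^n_0:=\{a\in\mbQ^n\,|\,\sum a_i=0\}$ and $a_I:=\sum_{i\in I}a_i$. Hain's class and its polarization are
$$
\Theta(a):=\theta(a,a),\qquad\theta(a,b):=\frac12\sum_{e=I|I^c}a_Ib_I\,\ell_e,\qquad a,b\in\mbQ^n_0.
$$
By \cite{Hai13}, on $\Mct_{g,n}$ we have $\DR_g(a)=\Theta(a)^g/g!$ for integral $a$, and
\begin{gather}\label{eq:Hain}
\Theta(a)^{g+1}=0.
\end{gather}
Relation \eqref{eq:Hain} also holds in the Chow ring, see \cite{GZ14,CGJZ18}.

\begin{lemma}\label{lemma:splitting}
Let $e=I|I^c$ and let $\gl\colon\Mct_{h,I\cup\{\star\}}\times\Mct_{g-h,I^c\cup\{\bullet\}}\to\Mct_{g,n}$ be the gluing map. Then $\gl^*\ell_e=\ell_\star+\ell_\bullet$. If $J$ is a nonempty proper subset of $I$ (respectively $I^c$), then $\gl^*\ell_{J|J^c}$ is the class of the split with part $J$ on the first (respectively second) factor. If $e'$ crosses $e$, then $\gl^*\ell_{e'}=0$, and hence $\ell_e\ell_{e'}=0$.
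\end{lemma}
\begin{proof}
We use the standard formula for the pullback of a boundary divisor. A node of the glued curve is either a node of one of the factors or the new node. No such node induces a split crossing $e$. The nodes inducing $J|J^c$ are those that cut off $J$ in the corresponding factor. The nodes inducing $e$ are those that cut off $\star$ or $\bullet$, together with the new node. The new node contributes the normal class $-\psi_\star-\psi_\bullet$ to $\gl^*\delta_h^I$, which supplies the terms $\psi_\star$ and $\psi_\bullet$ of $\ell_\star+\ell_\bullet$.
\end{proof}

A class on $\oM_{g,n}$ that restricts to zero on $\Mct_{g,n}$ is pushed forward from $\oM_{g-1,n+2}$ \cite[Corollaire 8.2.8]{Del74}, where $\lambda_g$ vanishes. So, if $\alpha\in H^*(\Mct_{g,n})$ extends to a class $\overline\alpha$ on $\oM_{g,n}$, the number
$$
\langle\alpha\rangle_{g,n}:=\int_{\oM_{g,n}}\lambda_g\overline\alpha
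$$
is well defined. Only the part of $\alpha$ of degree $2g-3+n$ contributes. We write $\langle\cdot\rangle_n:=\sum_g\langle\cdot\rangle_{g,n}$, summing over the stable range, and recall that $\gl^*\lambda_g=\lambda_h\lambda_{g-h}$.\\

We need two known evaluations. The first is the $\lambda_g$ formula \cite{FP00,FP03},
\begin{gather}\label{eq:lambdag}
\left\langle\prod_{i=1}^n\frac1{1-z_i\psi_i}\right\rangle_n=\frac{Z^{n-2}}{2\sin(Z/2)}-\frac{\delta_{n,2}}{Z},\qquad Z=\sum z_i.
\end{gather}
The second is \cite[Theorem 2.1]{BR21}, which says that $\langle\DR_g(a)\DR_g(b)\rangle_{g,3}=\frac{(a_1b_2-a_2b_1)^{2g}}{4^g(2g+1)!}$. Introduce the quadratic form
$$
H(m_1,m_2,m_3):=2(m_1m_2+m_1m_3+m_2m_3)-m_1^2-m_2^2-m_3^2.
$$
For $m_i=(a_i^2+b_i^2)/2$ we have $\sum m_i\ell_i=\Theta(a)+\Theta(b)$ and $H(m)=(a_1b_2-a_2b_1)^2$. Such triples $m$ are Zariski dense. Using \eqref{eq:Hain}, we can therefore rewrite the second evaluation as
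\begin{gather}\label{eq:BR}
\left\langle e^{m_1\ell_1+m_2\ell_2+m_3\ell_3}\right\rangle_{g,3}=\frac{H(m_1,m_2,m_3)^g}{4^g(2g+1)!}.
\end{gather}

Put $\chi(c):=2\arctan(c/2)$.

\begin{theorem}\label{theorem:arctan}
For $n\ge3$ and $X=\sum\chi(c_i)$ we have
\begin{gather}\label{eq:arctan}
\left\langle\prod_{i=1}^n\frac1{1-c_i\ell_i}\right\rangle_n=\frac{X^{n-2}}{2\sin(X/2)}\prod_{i=1}^n\frac1{\sqrt{1+c_i^2/4}}.
\end{gather}
\end{theorem}
\begin{proof}
{\it Step 1}. We show that the powers of $\ell_i$ can be replaced by polynomials in $\psi_i$ that do not depend on $n$. Define a linear map $\Phi\colon\mbQ[\psi,\ell]\to\mbQ[\psi]$ by $\Phi(\psi^a):=\psi^a$ and
$$
\Phi(\psi^a\ell^{b+1}):=\Phi(\psi^{a+1}\ell^b)-\sum_{k=0}^b\binom bk\left\langle\psi_1^a\ell^k\right\rangle_2\Phi(\ell^{b-k}).
$$
Note that $\Phi(\ell^d)$ is monic of degree $d$. Let $\beta$ be a polynomial in the classes $\psi_j$ and $\ell_e$ other than $\psi_i$ and $\ell_i$. We claim that
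\begin{gather}\label{eq:replacement}
\left\langle\psi_i^a\ell_i^b\,\beta\right\rangle_n=\left\langle\Phi(\psi^a\ell^b)|_{\psi=\psi_i}\,\beta\right\rangle_n.
\end{gather}
Indeed, write one factor $\ell_i$ as $\psi_i-\sum_{h\ge1}\delta_h^{\{i\}}$. On the divisor $\Mct_{h,2}\times\Mct_{g-h,n}$ the class $\psi_i$ comes from the first factor. By Lemma~\ref{lemma:splitting}, $\ell_i$ restricts to $\ell+\ell_i$, and $\beta$ restricts to the same polynomial on the second factor. Summing over $h$ and $g$ gives the recursion defining $\Phi$, so \eqref{eq:replacement} follows by induction on $b$.\\

{\it Step 2}. We now identify $\Phi(\ell^d)$. Let $P_d(x)$ be its image under $\psi^k\mapsto x^k/k!$. This substitution sends $1/(1-z\psi)$ to $e^{zx}$, so \eqref{eq:lambdag} and \eqref{eq:replacement} give
\begin{gather}\label{eq:P}
\left\langle\prod\ell_i^{d_i}\right\rangle_n=\left.\frac{\d_x^{n-2}}{2\sin(\d_x/2)}\prod P_{d_i}(x)\right|_{x=0}.
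\end{gather}
Consider the positive definite scalar product on $\mbR[x]$
$$
(P,Q):=\left.\frac{\d_x}{2\sin(\d_x/2)}PQ\right|_{x=0}=\int_{\mbR}P(x)Q(x)\frac{\pi\,dx}{2\cosh^2\pi x}.
$$
By \eqref{eq:P}, $(P_a,P_b)=\langle\ell_1^a\ell_2^b\rangle_3$. Since $H(m_1,m_2,0)=-(m_1-m_2)^2$, formula \eqref{eq:BR} shows that this number is $\frac{(-1)^{g+a}}{4^g(2g+1)}$ if $a+b=2g$, and zero if $a+b$ is odd. Hence
$$
\sum_{a,b}(P_a,P_b)c_1^ac_2^b=\sum_{g\ge0}\frac{(-1)^g}{4^g(2g+1)}\frac{c_1^{2g+1}+c_2^{2g+1}}{c_1+c_2}=\frac{\chi(c_1)+\chi(c_2)}{c_1+c_2}.
$$
Define polynomials $Q_d$ by $\sum Q_d(x)c^d=\cos(\chi(c)/2)\,e^{x\chi(c)}$. With $\chi_i=\chi(c_i)$ we get
$$
\sum_{a,b}(Q_a,Q_b)c_1^ac_2^b=\frac{(\chi_1+\chi_2)\cos(\chi_1/2)\cos(\chi_2/2)}{2\sin((\chi_1+\chi_2)/2)}=\frac{\chi_1+\chi_2}{c_1+c_2}.
$$
Both $P_d$ and $Q_d$ have leading term $x^d/d!$. So $P_d\mapsto Q_d$ is a unipotent isometry of each Euclidean space of polynomials of bounded degree, and must be the identity. Substituting $P_d=Q_d$ in \eqref{eq:P} and using $\cos(\chi(c)/2)=(1+c^2/4)^{-1/2}$, we obtain \eqref{eq:arctan}.
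\end{proof}

Let $\cV_n(m_1,\ldots,m_n)$ be obtained from the right-hand side of \eqref{eq:arctan} by the substitution $c_i^d\mapsto m_i^d/d!$. Similarly, let $U(w,m)$ be obtained from the power series
\begin{gather}\label{eq:U}
\frac1{\sqrt{1+c^2/4}}\left(\frac1{2\sin((z+\chi(c))/2)}-\frac1{z+\chi(c)}\right)
\end{gather}
by $z^ac^b\mapsto w^am^b/(a!b!)$. We identify a stable tree $T$ with $n$ legs (all vertices of valence $n(v)\ge3$) with the set of splits given by its edges and legs. These are exactly the sets of pairwise noncrossing splits containing all the legs. We write $T^\circ$ for the set of inner splits of $T$, and $\ell_T:=\prod_{e\in T^\circ}\ell_e$.

\begin{theorem}\label{theorem:integrals}
For $n\ge3$ we have
\begin{gather}\label{eq:trees}
\left\langle\exp\Big(\sum_em_e\ell_e\Big)\right\rangle_n=\sum_T(-1)^{|T^\circ|}\int\prod_v\cV_{n(v)}\big((\mu_e)_{e\ni v}\big)\prod_{e\in T^\circ}d\mu_e,
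\end{gather}
where $v$ runs over the vertices of $T$, $\mu_e$ is integrated from $0$ to $m_e$ for $e\in T^\circ$, and $\mu_i=m_i$ for the legs. Inserting a factor $e^{w_i\psi_i}$ on the left amounts to applying to the right-hand side, in the variable $m_i$, the operator
\begin{gather}\label{eq:psi}
f(m_i)\mapsto f(m_i+w_i)+\int_{m_i}^{m_i+w_i}U(m_i+w_i,\mu)f(\mu)\,d\mu.
\end{gather}
This can be done at all the marked points simultaneously.
\end{theorem}

To obtain the integrals of $\exp\big(\sum_jt_j\Theta(a^j)\big)$ for profiles $a^1,\ldots,a^r$, put $m_{I|I^c}=\frac12\sum_jt_j(a^j_I)^2$. The contribution of genus $g$ is the part of degree $2g-3+n$ in the variables $m_e$ and $w_i$.

\begin{proof}
For each inner split write $e^{m_e\ell_e}=1+\ell_e\int_0^{m_e}e^{\mu_e\ell_e}d\mu_e$ and expand the product. By Lemma~\ref{lemma:splitting}, only sets of the form $T^\circ$ contribute, and $(-1)^{|T^\circ|}\ell_T$ is the sum of the classes of the strata with tree $T$, over all distributions of the genus. On such a stratum $\exp(\sum_{e\in T}\mu_e\ell_e)$ splits as a product over the vertices. Theorem~\ref{theorem:arctan} then gives \eqref{eq:trees}.\\

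The proof of \eqref{eq:replacement} also works for $n=2$ and $i=2$, with $\beta$ a power of $\psi_1$ and with $\ell-\psi_1=\psi_2-\sum_{0<h<g}\delta_h^{\{2\}}$ in place of $\ell_i$. By \eqref{eq:lambdag} and the identity $P_d=Q_d$, the series \eqref{eq:U} is therefore $\big\langle(1-z\psi_1)^{-1}(1-c(\ell-\psi_1))^{-1}\big\rangle_2$. In other words, $\langle e^{w\psi_1+m\ell}\rangle_2=U(w+m,m)$. Now let $G(w,m):=\langle e^{w\psi_i+m\ell_i}\beta\rangle_n$, with $\beta$ as in \eqref{eq:replacement}. Since $\psi_i-\ell_i=\sum_{h\ge1}\delta_h^{\{i\}}$, we have
$$
(\d_w-\d_m)G(w,m)=U(w+m,m)\,G(0,m).
$$
Integrating along the lines $w+m=\mathrm{const}$ gives \eqref{eq:psi}.
\end{proof}

We can also say which of the theta integrals vanish identically.

\begin{proposition}\label{prop:nonvanishing}
Let $n\ge3$ and $d_1+\ldots+d_r=2g-3+n$. Then $\big\langle\prod_j\Theta(a^j)^{d_j}\big\rangle_{g,n}$ is a nonzero polynomial in $a^1,\ldots,a^r$ if and only if $d_j\le g$ for all $j$.
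\end{proposition}
\begin{proof}
The condition is necessary by \eqref{eq:Hain}. For the converse we use induction on $n$. If $n=3$, then by \eqref{eq:BR} the integral is a positive multiple of the coefficient of $\prod t_j^{d_j}$ in $\big(\sum_{j<k}t_jt_k(a^j_1a^k_2-a^j_2a^k_1)^2\big)^g$. For general profiles this is positive, provided that the sorted list with $d_j$ copies of $j$ can be divided into $g$ pairs of distinct numbers. Pairing its $k$-th entry with its $(k+g)$-th entry does this.\\

Let $\pi\colon\Mct_{g,n+1}\to\Mct_{g,n}$ be the forgetful map, with sections $\sigma_i$. We extend $a\in\mbQ^n_0$ by zero, so that $\Theta(a)$ is a pullback, and put $b:=(0,\ldots,0,-1,1)$. Counting degrees on a smooth fiber gives $\pi_*\Theta(b)=g$. Up to a pullback,
$$
-2\theta(a,b)=\sum_{i=1}^na_i\sigma_i+\sum_{h,J}a_J\,\delta_h^{J\cup\{n+1\}},
$$
where $(h,J)$, with $J\subset[n-1]$, runs over the boundary divisors of $\Mct_{g,n}$. This class has degree zero on the fibers. We have $\pi_*\sigma_i^2=-\psi_i$, $\pi_*\big((\delta_h^{J\cup\{n+1\}})^2\big)=-\delta_h^J$, and $\pi_*\big(\sigma_i\delta_h^{J\cup\{n+1\}}\big)=\delta_h^J$ for $i\in J$. The other products push forward to zero. Hence $\pi_*\big(4\theta(a,b)^2\big)=-2\Theta(a)$, and the coefficient of $t^2$ in $\pi_*\big(\Theta(a+tb)^d\big)$ is $d(g+1-d)\Theta(a)^{d-1}$. The factor $d(g+1-d)$ is nonzero for $1\le d\le g$, which gives the induction step.
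\end{proof}


\section{A higher genus Keel ring and its trivalent quotients}\label{section:keel}

From now on $n\ge3$, and the symbols $\ell_e$ also denote formal variables of degree $1$.

\begin{definition}
The Keel ring $K_{g,n}$ of genus $g$ is defined by
$$
K_n:=\mbQ[\ell_e]\big/(\ell_e\ell_{e'}\,|\,e\text{ crosses }e'),\qquad K_{g,n}:=K_n\big/\big(\Theta(a)^{g+1}\,|\,a\in\mbQ^n_0\big).
$$
\end{definition}

By Lemma~\ref{lemma:splitting} and \eqref{eq:Hain}, there is a ring homomorphism
$$
\rho\colon K_{g,n}\to H^*(\Mct_{g,n}),
$$
and it factors through the rational Chow ring. For $g=0$ the relations $\Theta(a)=0$ eliminate the leg variables and leave Keel's linear relations, so $\rho$ is an isomorphism by \cite{Kee92}.\\

We will work with the dual spaces, in the manner of Macaulay's inverse systems. We identify an element $f$ of the graded dual $K_n^\vee$ with the polynomial $f(\exp\sum m_e\ell_e)$. Then $K_n^\vee$ is spanned by the monomials in the variables $m_e$ that involve no two crossing splits, and multiplication by $\ell_e$ is dual to $\d/\d m_e$. For $e=I|I^c$ put $a_e:=a_I$, a linear form defined up to sign. The \emph{width} $w(f)$ is the degree in $\tau$ of
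$$
f\big((m_e+\tau a_e^2/2)_e\big)\in\mbQ[a,m][\tau],
$$
and $\lc(f)\in\mbQ[a,m]$ denotes the leading coefficient. By Taylor's formula, $f$ descends to $K_{g,n}$ if and only if $w(f)\le g$. Note that $w(ff')=w(f)+w(f')$ and $\lc(ff')=\lc(f)\lc(f')$.\\

We say that $f$ is \emph{realized in genus $g$} if it vanishes on the kernel of $K_n\to H^*(\Mct_{g,n})$. Thus $\rho$ is injective if and only if every $f\in K_n^\vee$ of width at most $g$ is realized in genus $g$. On $\Mct_{1,2}$ we have $\ell^2=0$ and $\langle\ell\rangle_{1,2}=1/12$. So, on the divisor $\delta_1^{\{i\}}=\Mct_{1,2}\times\Mct_{g,n}$ of $\Mct_{g+1,n}$, an element $\alpha\in K_n$ restricts to $1\otimes\alpha+\ell\otimes\d\alpha/\d\ell_i$, with $\ell\ne0$. It follows that
\begin{gather}\label{eq:raising}
f\text{ is realized in genus }g\quad\Longrightarrow\quad f\text{ and }f\circ\frac{\d}{\d\ell_i}\text{ are realized in genus }g+1.
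\end{gather}

The width makes sense for any finite set of variables $m_e$ equipped with linear forms $a_e$. The next lemma describes what happens when a trivalent vertex is attached to $e$.

\begin{lemma}\label{lemma:width}
Given such a set, fix $e$ with $a_e\neq0$. Adjoin two variables $m',m''$ with linear forms $b$ and $a_e-b$, where $b$ is a new coordinate. Every polynomial $f$ in the enlarged set of variables has a unique expansion
$$
f=\sum_{q,p\ge0}\ \sum_{\eps=0,1}f_{q,p,\eps}\,H(m_e,m',m'')^q(m')^p(m'')^\eps,
$$
where the $f_{q,p,\eps}$ are polynomials in the old variables, and $w(f)=\max\big(w(f_{q,p,\eps})+q+p+\eps\big)$.
\end{lemma}
\begin{proof}
The expansion exists and is unique because $-H$ is monic and quadratic in $m''$. Since $H(a_e^2,b^2,(a_e-b)^2)=0$, we have $w(H)=1$, and $\lc(H)$ is a linear form in $m_e,m',m''$ in which $m'$ has coefficient $2a_e(a_e-b)$. We must check that the leading coefficients of the terms attaining the maximum do not cancel. Let $q$ be the largest exponent of $H$ among these terms. The coefficient of $(m')^q$ in the sum of their leading coefficients is
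$$
(2a_e(a_e-b))^q\sum2^{-p-\eps}\lc(f_{q,p,\eps})\,b^{2p}(a_e-b)^{2\eps},
$$
summed over the terms with this $q$ that attain the maximum. The polynomials $b^{2p}(a_e-b)^{2\eps}$ are linearly independent over $\mbQ(a,m)$, as one sees by looking first at their odd parts in $b$. So this coefficient is nonzero.
\end{proof}

For a stable tree $T$, let $\mbQ[T]:=\mbQ[\ell_e\,|\,e\in T]$ and $K_g^T$ be the quotients of $K_n$ and $K_{g,n}$ by the variables $\ell_e$ with $e\notin T$. For a trivalent vertex $v$ put $H_v:=H((m_e)_{e\ni v})$.

\begin{proposition}\label{prop:trivalent}
Let $T$ be a trivalent tree with $n$ legs.
\begin{itemize}
\item[(i)] The ring $K_g^T$ vanishes above degree $2g$. The products $\prod_vH_v^{q_v}$ with $\sum q_v=g$ form a basis of the dual of its part of degree $2g$.
\item[(ii)] We have $\sum_g(\dim K_g^T)\,t^g=(1+t)^{n-2}/(1-t)^{2n-2}$.
\item[(iii)] The kernel of $\rho$ maps to zero in $K_g^T$.
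\end{itemize}
\end{proposition}
\begin{proof}
The tree $T$ is obtained from a single segment, with variable $m_0$, by attaching $n-2$ trivalent vertices one at a time. Since $w(m_0^p)=p$, Lemma~\ref{lemma:width} shows that $(K_g^T)^\vee$ has the basis
$$
m_0^{p_0}\prod_vH_v^{q_v}(m_v')^{p_v}(m_v'')^{\eps_v},\qquad\eps_v\in\{0,1\},\qquad p_0+\sum_v(q_v+p_v+\eps_v)\le g.
$$
This proves (i) and (ii).\\

Each basis element has the form $\prod_vH_v^{q_v}\prod_em_e^{k_e}$ with $g':=\sum q_v+\sum k_e\le g$. Give the vertex $v$ genus $q_v$, and insert $k_e$ bivalent vertices of genus $1$ on the edge or leg $e$. Pull $\exp(\sum m_e\ell_e)$ back to the resulting stratum of $\Mct_{g',n}$ and apply $\langle\cdot\rangle$ on each factor. By Lemma~\ref{lemma:splitting} and \eqref{eq:BR}, the result is a nonzero multiple of our basis element. So this element is realized in genus $g'$, and by \eqref{eq:raising} also in genus $g$. This proves (iii).
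\end{proof}


\section{Four marked points}\label{section:four}

For $n=3$ we have $K_{g,3}=K_g^T$, so $\rho$ is injective. For $n=4$ there are classes in $K_{g,4}$ that vanish in all three trivalent quotients, and we have to detect them in another way.\\

We use the following basis of $\mbQ^4_0$:
$$
x_1=\tfrac12(1,1,-1,-1),\qquad x_2=\tfrac12(1,-1,1,-1),\qquad x_3=\tfrac12(1,-1,-1,1).
$$
Put $\theta_{ij}:=\theta(x_i,x_j)$, $E_i:=\theta_{ii}$, $L:=\frac18(\ell_1+\ell_2+\ell_3+\ell_4)$ and $y_i:=E_i-L$. Then $2y_1,2y_2,2y_3$ are the variables of the splits $12|34$, $13|24$, $14|23$, while $L,\theta_{23},\theta_{13},\theta_{12}$ form a basis of the span of the leg variables. With $S:=\mbQ[\theta_{ij}\,|\,i\le j]$ and $S_g:=S/(\Theta(a)^{g+1}\,|\,a\in\mbQ^4_0)$, we get
$$
K_4=S[L]/(y_1y_2,y_1y_3,y_2y_3),\qquad K_{g,4}=S_g[L]/(y_1y_2,y_1y_3,y_2y_3).
$$

Let $A$ be a principally polarized abelian variety of dimension $g$. For integers $t_i$, send $\sum_{i,j}t_it_j\theta_{ij}$ to the pullback of the polarization class under the map $A^3\to A$, $(z_i)\mapsto\sum t_iz_i$. By the skew invariant theory of the symplectic group \cite{Tho07} (see also \cite{GHT18}), this identifies $S_g$ with $H^*(A^3)^{\mathrm{Sp}_{2g}}$. In particular, the integral $I_g:=\int_{A^3}$ gives a nondegenerate pairing on $S_g$, and $E_1,E_2,E_3$ are the raising operators of three commuting Lefschetz $\mathfrak{sl}_2$-actions on $S_g$. For a symmetric matrix $s$ we have $I_g\big(\exp\sum_{i,j}s_{ij}\theta_{ij}\big)=\det(s)^g$.\\

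The map $t\mapsto(t_2t_3,t_1t_3,t_1t_2)$ is dominant, so the ring $S_g/(E_1,E_2,E_3)$ has a basis of monomials $\theta^p:=\theta_{23}^{p_1}\theta_{13}^{p_2}\theta_{12}^{p_3}$ with $|p|:=p_1+p_2+p_3\le g$. The class $\theta^p$ has cohomological degree $|p|-p_i$ on the $i$-th factor of $A^3$, and these three degrees determine $p$. Let $u_p$ be the component of $\theta^p$ that is primitive for all three actions. The Lefschetz decomposition reads
\begin{gather}\label{eq:Lefschetz}
S_g=\bigoplus_{|p|\le g}\frac{\mbQ[E_1,E_2,E_3]}{(E_1^{c_1+1},E_2^{c_2+1},E_3^{c_3+1})}\,u_p,\qquad c_i=c_i(p):=g-|p|+p_i.
\end{gather}
Its summands are mutually orthogonal, so $I_g(u_p^2E_1^{c_1}E_2^{c_2}E_3^{c_3})\ne0$. We write $h_k$ for the complete symmetric polynomial of degree $k$, with $h_k=0$ for $k<0$.

\begin{theorem}\label{theorem:four}
For every $g$ the map $\rho\colon K_{g,4}\to H^*(\Mct_{g,4})$ is injective. A basis of $K_{g,4}$ is formed by the following elements, where $|p|\le g$:
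\begin{align}
&L^ju_p,&&0\le j\le c_1+c_2+c_3+1-\max c_i,\label{eq:basis1}\\
&y_i^kL^ju_p,&&1\le i\le3,\quad1\le k\le c_i,\quad0\le j\le\min\nolimits_{i'\ne i}c_{i'}.\label{eq:basis2}
\end{align}
Moreover,
\begin{gather}\label{eq:cubic}
\left\langle\exp\sum_{i,j}s_{ij}\theta_{ij}\right\rangle_{g,4}=\frac{1}{4^g\,g!\,(2g+2)!}\,h_{g-1}\left(\frac{\d}{\d s_{11}},\frac{\d}{\d s_{22}},\frac{\d}{\d s_{33}}\right)\det(s)^g.
\end{gather}
\end{theorem}
\begin{proof}
{\it Step 1}. We check that the listed elements span. The summand of $K_{g,4}$ generated by $u_p$ is
$$
\mbQ[L,y_1,y_2,y_3]\big/\big(y_1y_2,\ y_1y_3,\ y_2y_3,\ (L+y_1)^{c_1+1},\ (L+y_2)^{c_2+1},\ (L+y_3)^{c_3+1}\big).
$$
The last three relations lower the exponent of each $y_i$ to at most $c_i$. They also show that $L^{c_i+1}$ is a multiple of $y_i$. Hence $y_iL^{c_{i'}+1}=0$ and $L^{c_i+c_{i'}+2}=0$ for $i\ne i'$, and the elements \eqref{eq:basis1}--\eqref{eq:basis2} span.\\

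In the trivalent quotient in which only $y_i$ survives, this summand becomes
$$
\mbQ[L,y_i]\big/\big(L^{c+1},(L+y_i)^{c_i+1}\big),\qquad c=\min\nolimits_{i'\ne i}c_{i'},
$$
with basis $y_i^kL^j$, $0\le k\le c_i$, $0\le j\le c$. Therefore, a combination of the listed elements that vanishes in all three trivalent quotients involves only the elements \eqref{eq:basis1}.\\

{\it Step 2}. We determine the functional $\langle\cdot\rangle_{g,4}$. The element \eqref{eq:basis1} has degree $j+|p|\le2g+1-\max p_i$. So, by Step 1 and Proposition~\ref{prop:trivalent}(i), the part of $K_{g,4}$ of degree $2g+1$ is spanned by $L^{2g+1}$.\\

Define an $S$-linear map $\Res\colon S[L]\to S$ and, for $\phi\in S[L]$, a functional $f_{g,\phi}$ on $S[L]$ by
$$
\Res Q:=\sum_{i=1}^3\frac{Q|_{L=E_i}}{\prod_{i'\ne i}(E_i-E_{i'})},\qquad f_{g,\phi}(Q):=I_g\big(\Res(\phi Q)\big).
$$
Note that $\Res L^k=h_{k-2}(E_1,E_2,E_3)$. We have $\Res(y_1y_2Q)=Q|_{L=E_3}$, and similarly for the other pairs. Since $E_i^{g+1}=0$ in $S_g$, the functional $f_{g,L^{g+1}}$ descends to $K_{g,4}$. Like $\langle\cdot\rangle_{g,4}$, it is concentrated in degree $2g+1$. We evaluate both on $y_1E_1^gL^g=y_1E_1^gE_2^g$, using Lemma~\ref{lemma:splitting} and \eqref{eq:BR} in the second line:
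\begin{align*}
f_{g,L^{g+1}}(y_1E_1^gL^g)&=-I_g\big(E_1^gh_{2g}(E_2,E_3)\big)=-(g!)^3,\\
\langle y_1E_1^gE_2^g\rangle_{g,4}&=-\frac12\sum_{k=0}^g\frac{(g!)^2}{16^g(2k+1)!(2g-2k+1)!}=-\frac{(g!)^2}{4^g(2g+2)!}.
\end{align*}
Hence $f_{g,L^{g+1}}=4^gg!(2g+2)!\,\langle\cdot\rangle_{g,4}$. This proves \eqref{eq:cubic} and shows that $f_{g,L^{g+1}}$ is realized in genus~$g$.\\

{\it Step 3}. We express the operation \eqref{eq:raising} in terms of $\phi$. The span of the derivations $\d/\d\ell_i$ contains $D_1:=\d/\d\theta_{23}$ and $D_0:=\d/\d L+\sum\d/\d E_i$, and both commute with $\Res$. Let $\Delta:=\det(\theta_{ij})$. Cayley's identity for symmetric matrices \cite{CSS13} says that a $k\times k$ minor of the matrix $\big(\frac{1+\delta_{ij}}2\frac{\d}{\d s_{ij}}\big)$ sends $\det(s)^\nu$ to $\nu(\nu+\frac12)\cdots(\nu+\frac{k-1}2)\det(s)^{\nu-1}$ times the complementary cofactor of $s$. Put $\kappa_g:=(g+1)(g+\frac32)(g+2)$. The cases $k=3$ and $k=2$ give
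$$
I_{g+1}(\Delta\cdot Q)=\kappa_gI_g(Q),\qquad(g+2)I_{g+1}(D\Delta\cdot Q)=\kappa_gI_g(DQ)
$$
for $Q\in S$ and $D\in\{D_0,D_1\}$, as one checks on $Q=\exp\sum s_{ij}\theta_{ij}$. By the Leibniz rule,
\begin{gather}\label{eq:phi}
\kappa_g\,f_{g,\phi}\circ D=f_{g+1,\phi'},\qquad\phi':=(g+2)\,\phi\cdot D\Delta-\Delta\cdot D\phi.
\end{gather}
So, if $f_{g,\phi}$ is realized in genus $g$, then $f_{g+1,\phi'}$ is realized in genus $g+1$.\\

{\it Step 4}. Suppose that a nontrivial homogeneous combination $\alpha$ of the listed elements lies in $\ker\rho$. By Proposition~\ref{prop:trivalent}(iii) and Step 1, $\alpha=\sum_p\gamma_pL^{d-|p|}u_p$ is a combination of the elements \eqref{eq:basis1}. Choose $p$ with $\gamma_p\ne0$ and $|p|$ minimal. After permuting the markings $2,3,4$ we may assume that $p_1\le p_2\le p_3$.\\

Start with $\phi=L^{g-p_2+1}$ in genus $g-p_2$. Apply \eqref{eq:phi} first $p_2-p_1$ times with $D_1$, then $p_1$ times with $D_0$, and finally multiply by $\theta_{12}^{p_3-p_2}$. We obtain a homogeneous polynomial $\phi$ such that $f_{g,\phi}$ is realized in genus $g$.\\

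Let us follow the term of lowest degree in $L$ modulo $(E_1,E_2,E_3)$, where $\Delta\equiv2\theta_{12}\theta_{13}\theta_{23}$. Each step with $D_1$ multiplies it by a positive multiple of $\theta_{12}\theta_{13}$, because it does not yet involve $\theta_{23}$. Each step with $D_0$ turns the lowest term $\phi_kL^k$ into $-k\Delta\phi_kL^{k-1}$, where $k\ge g-p_1-p_2+2>0$. So the lowest power of $L$ in the final $\phi$ is $L^{g-p_1-p_2+1}=L^{c_3+1}$. Its coefficient has degree $|p|$ and is congruent to $C\theta^p$ with $C\ne0$. The coefficients of the higher powers of $L$ have degree less than $|p|$. Consequently, in $S_g[L]$ the difference $\phi-CL^{c_3+1}u_p$ involves only summands of \eqref{eq:Lefschetz} indexed by $p'$ with $|p'|<|p|$. These are orthogonal to all the summands occurring in $\alpha$.\\

Put $k:=c_1+c_2+1-(d-|p|)$, which is nonnegative by \eqref{eq:basis1}. We get
$$
f_{g,\phi}(L^k\alpha)=C\gamma_p\,I_g\big(u_p^2\,h_{c_1+c_2+c_3}(E_1,E_2,E_3)\big)=C\gamma_p\,I_g\big(u_p^2E_1^{c_1}E_2^{c_2}E_3^{c_3}\big)\ne0.
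$$
This contradicts $\rho(\alpha)=0$. Hence the listed elements form a basis and $\rho$ is injective.
\end{proof}

For example, the graded pieces of $K_{1,4}$ have dimensions $1,7,10,1$, and those of $K_{2,4}$ have dimensions $1,7,25,37,16,1$. In particular, $K_{g,n}$ is not Gorenstein in general. Formula \eqref{eq:cubic} was obtained without Theorem~\ref{theorem:arctan}, so it provides a check on \eqref{eq:trees}. When $s$ is the identity matrix, both give $1/96$ in genus $1$ and $1/3840$ in genus $2$.


\section{The theta ring and the main theorem}\label{section:main}

Let $R_{g,n}\subset\rho(K_{g,n})$ denote the theta ring, generated by the classes $\Theta(a)$, $a\in\mbQ^n_0$.

\begin{theorem}\label{theorem:main}
Let $g\ge0$ and $n\ge3$.
\begin{itemize}
\item[(i)] The ring $K_{g,n}$ vanishes above degree $2g-3+n$. The functional $\langle\cdot\rangle_{g,n}$, given by \eqref{eq:trees}, maps its part of degree $2g-3+n$ isomorphically onto $\mbQ$.
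\item[(ii)] The map $\rho$ is injective for $n\le4$. For every $n$ it is injective in degrees at most $g$.
\item[(iii)] For fixed $n$ and $g\to\infty$, each of the rings $K_{g,n}$, $\rho(K_{g,n})$ and $R_{g,n}$ has dimension
$$
\frac{g^{2n-3}}{(2n-3)\,(n-2)!}+O(g^{2n-4}).
$$
In particular, $\dim\ker\rho=O(g^{2n-4})$.
\end{itemize}
The same statements hold with the rational Chow ring in place of cohomology.
\end{theorem}

For the image of $\rho$, the vanishing and the bound on the top degree also follow from the results of \cite{GV05} on the whole tautological ring. What part (i) adds is that the two defining families of relations suffice. In particular, they determine all the genus $g$ integrals in \eqref{eq:trees} up to a common factor.

\begin{proof}
{\it Step 1}. Let $F^k\subset K_{g,n}$ be the ideal generated by the elements $\ell_T$ with $|T^\circ|=k$. Then $F^0=K_{g,n}$ and $F^{n-2}=0$. If $|T^\circ|=k$ and $e\notin T$, then $\ell_T\ell_e\in F^{k+1}$. So multiplication by $\ell_T$ gives a surjection of degree $k$
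\begin{gather}\label{eq:filtration}
\bigoplus_{|T^\circ|=k}K_g^T\longrightarrow F^k/F^{k+1}.
\end{gather}
Each $K_g^T$ is a quotient of the ring attached to a trivalent refinement of $T$, and so it vanishes above degree $2g$. Hence $K_{g,n}$ vanishes above degree $2g+n-3$, and its part of degree $2g+n-3$ lies in $F^{n-3}$.\\

{\it Step 2}. Let $f\in K_{g,n}^\vee$ be homogeneous of degree $2g+n-3$, and put $\d_T:=\prod_{e\in T^\circ}\d/\d m_e$. For trivalent $T$ the polynomial $\d_Tf$ is a functional of degree $2g$ on $K_g^T$. By Proposition~\ref{prop:trivalent}(i),
$$
\d_Tf=\sum_{\sum q_v=g}\gamma(T,q)\prod_vH_v^{q_v},
$$
and by Step 1 the numbers $\gamma(T,q)$ determine $f$. For $f=\langle\cdot\rangle_{g,n}$ they are all nonzero, by \eqref{eq:BR}. To prove (i), it remains to show that, for any $f$, the vanishing of one of these numbers implies the vanishing of all of them.\\

Let $T_0$ be a tree with one vertex of valence $4$ and all other vertices trivalent. The polynomial $\d_{T_0}f$ has degree $2g+1$ and width at most $g$. It involves only the variables of $T_0$ and of the three splits that resolve the four-valent vertex. The other vertices can be attached to this vertex one at a time. Applying Lemma~\ref{lemma:width} repeatedly, we write
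$$
\d_{T_0}f=\sum_{q,p,\eps}f_{q,p,\eps}\prod_vH_v^{q_v}(m'_v)^{p_v}(m''_v)^{\eps_v},
$$
where $v$ runs over the trivalent vertices. The expansion preserves the exponents of the three resolving splits, so $f_{q,p,\eps}\in K_4^\vee$. This coefficient has width at most $h:=g-|q|-|p|-|\eps|$ and degree $2h+1+|p|+|\eps|$. By Theorem~\ref{theorem:four}, it vanishes unless $p=\eps=0$, and $f_{q,0,0}=C_q\langle\cdot\rangle_{h,4}$ for some constant $C_q$.\\

Now differentiate with respect to a resolving split and use \eqref{eq:BR}. We find that $\gamma(T,q')$ equals $C_q$ times a nonzero number, for each of the three resolutions $T$ of $T_0$ and each $q'$ extending $q$. Thus the vanishing of $\gamma(T,q)$ is preserved when we flip an inner edge of $T$ or redistribute the genus between its endpoints. These moves connect all the pairs $(T,q)$, which proves (i).\\

{\it Step 3}. The first statement of (ii) follows from Proposition~\ref{prop:trivalent}(iii) for $n=3$ and from Theorem~\ref{theorem:four} for $n=4$. The map $K_n\to\bigoplus_T\mbQ[T]$, where $T$ runs over the trivalent trees, is injective. In degrees at most $g$ it coincides with $K_{g,n}\to\bigoplus_TK_g^T$. So the second statement also follows from Proposition~\ref{prop:trivalent}(iii).\\

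{\it Step 4}. There are $(2n-5)!!$ trivalent trees, so Proposition~\ref{prop:trivalent}(ii) gives
$$
N_g:=\sum_{T\text{ trivalent}}\dim K_g^T=\frac{2^{n-2}(2n-5)!!}{(2n-3)!}\,g^{2n-3}+O(g^{2n-4})=\frac{g^{2n-3}}{(2n-3)\,(n-2)!}+O(g^{2n-4}).
$$
If $T$ is not trivalent, then $K_g^T$ has at most $2n-4$ generators and vanishes above degree $2g$. By \eqref{eq:filtration}, $\dim K_{g,n}\le N_g+O(g^{2n-4})$. It remains to bound $\dim R_{g,n}$ from below.\\

Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\mbQ^n$, and let $T$ be trivalent. The image of $2\theta(\mathbf e_i-\mathbf e_k,\mathbf e_j-\mathbf e_l)$ in $\mbQ[T]$ is, up to sign, the sum of the $\ell_e$ over the edges and legs common to the path from $i$ to $k$ and the path from $j$ to $l$. Each edge or leg is the exact intersection of two such paths. So the theta classes generate $\mbQ[T]$.\\

Let $T'\ne T$ be another trivalent tree. Some $e\in T$ crosses some $e'\in T'$. Choose markings such that $e$ separates $i,j$ from $k,l$, while $e'$ separates $i,k$ from $j,l$. Then $\theta(\mathbf e_i-\mathbf e_k,\mathbf e_j-\mathbf e_l)$ is nonzero in $\mbQ[T]$ and zero in $\mbQ[T']$. Let $Q_T$ be the product of these classes over all $T'\ne T$. The image of the polynomials in theta classes in $\bigoplus_T\mbQ[T]$ contains $\bigoplus_TQ_T\mbQ[T]$. The degree of $Q_T$ does not depend on $g$, so in degrees at most $2g$ this subspace has codimension $O(g^{2n-4})$. Hence the polynomials in theta classes span a subspace of codimension $O(g^{2n-4})$ in $\bigoplus_TK_g^T$. By Proposition~\ref{prop:trivalent}(iii), this subspace is a quotient of $R_{g,n}$. We conclude that
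$$
N_g-O(g^{2n-4})\le\dim R_{g,n}\le\dim\rho(K_{g,n})\le\dim K_{g,n}\le N_g+O(g^{2n-4}),
$$
which proves (iii). The statements for the Chow ring follow because $\rho$ factors through it.
\end{proof}

\begin{corollary}
Let $g\ge1$ and $n\ge3$. For integral profiles $a^1,\ldots,a^r$ outside a proper Zariski closed subset, the product $\DR_g(a^1)\cdots\DR_g(a^r)$ is nonzero in $H^*(\Mct_{g,n})$ if and only if $n\ge(r-2)g+3$.
\end{corollary}
\begin{proof}
The inequality says that $rg\le2g-3+n$. If it fails, the product vanishes by Theorem~\ref{theorem:main}(i). If it holds, multiply by $2g-3+n-rg$ further general theta classes and apply Proposition~\ref{prop:nonvanishing}.
\end{proof}


\end{document}
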